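\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{property}{Property}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Workload asymptotics for generalized processor sharing\\ with heavy-tailed classes at all stable loads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under generalized processor sharing, a class can inherit a heavy workload tail from the classes with which it shares the server. Exact asymptotics for this effect are known when one big job is responsible for it. In this paper, we consider any number of compound Poisson classes with regularly varying or light-tailed job sizes, and we determine the tail index of the workload of each class for all weights and all stable loads. The index is the value of a knapsack problem. Whenever it is finite, we also find the exact order of the tail. This includes overflows that need several big jobs, as well as the critical loads, at which big jobs leave the class exactly its mean input rate. At such loads, new indices and logarithmic factors appear. We identify the leading constant too, except when the load is critical and another class has the same ratio of load to weight.
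\end{abstract}

\section{Introduction}
Generalized processor sharing (GPS) is the basic model of weighted fair scheduling \cite{PG}. Every class is guaranteed a fraction of the server, and unused capacity is divided among the backlogged classes. The purpose of the guarantee is to protect a class from the bursts of the others. When job sizes are heavy-tailed, the quality of this protection is measured by the tail of the stationary workload of the class. In this paper, we determine that tail without any restriction on the number of classes, their weights or their loads, other than stability.

Earlier work follows three directions. The first concerns many classes and a single big event. Borst, Boxma and Jelenkovi\'c \cite{BBJ} show that for some weights a class behaves as if it were served at a constant rate ({\it reduced-load equivalence}), while for other weights it takes over the tail of a heavier class ({\it induced burstiness}). Related results for M/G/$\infty$ input appear in \cite{KLM}. Lelarge \cite{L} computes the contribution of a single big job in any class, and shows that the two phenomena can coexist. A single big job, however, does not explain the tail of a class that tolerates a burst of any one of its competitors but not simultaneous bursts of several.

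The second direction concerns two classes, for which more detailed results are available \cite{BBU,BMU1,BMU2,DLMS}. These distinguish scenarios according to whether the load of a class lies below or above its guaranteed rate. To our knowledge, the boundary between the scenarios has remained open whenever the competing class determines the tail.

The third direction concerns other heavy-tailed models. A knapsack problem selects the dominant sources in a fluid queue with on--off input \cite{ZBM}, and sample-path large deviations with several big jumps are developed in \cite{RBZ}. For hybrid fluid models \cite{ZBD} and the half-loaded two-server queue \cite{BM}, it is known that a very long period of zero drift can cause overflow through ordinary fluctuations. Both mechanisms occur in GPS, and they compete with each other.

We show that the workload tail is a sum over sets of classes, each member of which receives one big job. An {\it overloading} set pushes the service rate of the tagged class below its load. It needs jobs of order $x$ to create a workload $x$. A {\it critical} set makes this rate equal to the load. It needs much larger jobs, because the workload then grows only like a centered L\'evy process. In a borderline case, all time scales between these two contribute.

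We now sketch the proof. We regard the input as typical traffic with a few rare big jobs added to it. A pathwise bound shows which sets of big jobs are necessary, uniformly over the infinite past. Given these jobs, the typical traffic is replaced by its mean in the overloading case. In the critical case, the same bound and a matching lower bound reduce the multidimensional system to the supremum of one explicit L\'evy process.

In Section~\ref{S.model}, we describe the model and give the pathwise bounds. Section~\ref{S.tail} contains the main results, and Section~\ref{S.ex} illustrates them for two and three classes. All proofs are collected in the Appendix.

\section{The model and its fluid version}\label{S.model}
A server of unit speed is shared by classes $0,1,\dots,N$, with positive weights $\phi_i$ that sum to one. Jobs of class $i$ arrive according to a Poisson process with rate $\lambda_i$ and have i.i.d.\ sizes distributed as $B_i$. The classes are independent. We write
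\[
\nu_i(dy)=\lambda_i\pr(B_i\in dy),\qquad \bar\nu_i(x)=\lambda_i\pr(B_i>x),\qquad \rho_i=\lambda_i\e B_i>0,\qquad \theta_i=\rho_i/\phi_i,
\]
and assume that $\rho=\sum_i\rho_i<1$. For each $i$, either $\bar\nu_i$ is regularly varying with index $-\alpha_i<-1$, or all moments of $B_i$ are finite. In the latter case, we call the class {\it light} and set $\alpha_i=\infty$. For a set $J$ of classes, $J^c$ is its complement and $\phi(J)=\sum_{j\in J}\phi_j$, and similarly for other parameters.

Let $A_i(s,t)$ and $D_i(s,t)$ be the class-$i$ work that arrives and that is served in $[s,t)$, and let $W_i(t)\ge0$ be the work present just before time $t$. Thus, $W_i(t)=W_i(s)+A_i(s,t)-D_i(s,t)$. Class $i$ is {\it backlogged} when $W_i>0$.

\begin{definition}[\cite{PG}]\label{d.gps}
Under GPS, $\sum_jD_j(s,t)\le t-s$. If a class $i$ is backlogged throughout $(s,t)$, then equality holds and $D_i(s,t)/\phi_i\ge D_j(s,t)/\phi_j$ for all $j$.
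\end{definition}

We observe the system at time $0$ and look backwards. A job that arrives at time $-u$ has {\it age} $u$, and we set
\[
A_i(t)=A_i(-t,0),\qquad \xi_i(t)=A_i(t)-\rho_it,\qquad t_i=\min\{t\ge0:W_i(-t)=0\}.
\]
The stationary total workload, $\sup_{s\le t}(\sum_iA_i(s,t)-(t-s))$, vanishes at arbitrarily early times. The stationary GPS system is obtained by starting empty at any such time. We study $\pr(W>x)$ for $W=W_0(0)$.

Next, we introduce the {\it fluid model}. Fix a nonempty set $S$ of classes and $\omega=(u_j,y_j)_{j\in S}\in(0,\infty)^{2|S|}$. Every class $i$ receives fluid at rate $\rho_i$, and every $j\in S$ also receives one job of age $u_j$ and size $y_j$. The system is empty before the first job. We denote its workloads by $w_i(t)$. If $J\neq\emptyset$ is the set of backlogged classes, then the {\it level} $z$ is the solution of
\begin{equation}\label{e.level}
g_J(z):=z\phi(J)+\sum_{k\notin J}\min(\rho_k,\phi_kz)=1.
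\end{equation}
A class $j\in J$ is served at rate $\phi_jz$, and a class $k\notin J$ at rate $\min(\rho_k,\phi_kz)$. A class with $\rho_k>\phi_kz$ joins $J$ at once, which leaves $z$ unchanged. Between arrivals of jobs the level can only increase, so $w$ has finitely many linear pieces. This trajectory satisfies Definition~\ref{d.gps}. The next lemma is of a standard kind (see \cite{DR,L}), and we include a short proof.

\begin{lemma}\label{l.fluid}
\textup{(a)} The input determines the workloads uniquely, and adding jobs does not decrease any workload.

\textup{(b)} Add to the Poisson input a fixed number of jobs, with ages $T(u_l+o(1))$ and sizes $T(y_l+o(1))$, where $u_l>0$, $y_l\ge0$ and $T\to\infty$. Then, almost surely, $D_i(Ts,Tt)/T$ converges locally uniformly to the service process of the fluid model with jobs $(u_l,y_l)$. Moreover, $W_i(Tt)/T\to w_i(t)$ uniformly on compact sets that avoid the points $-u_l$.
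\end{lemma}

Our main tool is the following pair of bounds. They hold for the Poisson input, with or without added jobs, and for the fluid model. The upper bound is in the spirit of the sample-path bounds of \cite{BBJ}. What matters here is that no slack in the rates is needed, so that it remains sharp at zero drift.

\begin{lemma}\label{l.path}
Let $i$ be a class and $M$ a set of classes $k$ with $\theta_k<\theta_i$. Put $\gamma=\phi_i/\phi(M^c)$, $\Delta=\theta_i\phi(M^c)+\rho(M)-1$, and
\begin{align*}
X(t)&=A_i(t)+\gamma\Big(\sum_{k\in M}A_k(t)-t\Big)=\gamma\Delta t+\xi_i(t)+\gamma\sum_{k\in M}\xi_k(t),\\
Q_k(t)&=\sup_{u\ge t}\Big\{A_k(u)-A_k(t)-\frac{\phi_k}{\phi_i}\big(A_i(u)-A_i(t)\big)\Big\}.
\end{align*}
\textup{(a)} We have $W_i(0)\le X(t_i)+\gamma\sum_{k\in M}Q_k(t_i)$.

\noindent\textup{(b)} If all classes outside $M\cup\{i\}$ are backlogged on $(-t,0)$, then $W_i(0)\ge X(t)-\gamma\sum_{k\in M}W_k(0)$.

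\noindent\textup{(c)} There are $\epsilon_0,C_0>0$, depending only on the weights and loads, with the following property. If $\epsilon\le\epsilon_0$ and $|\xi_k(u)|\le\epsilon u$ for all $u\ge t_i$ and $k\in M\cup\{i\}$, then $W_i(0)\le(\gamma\Delta+C_0\epsilon)t_i$.
\end{lemma}

\section{Tail behavior of the workload}\label{S.tail}
Write $\theta=\theta_0$ and $d_j=\phi_j\theta-\rho_j$, and split the classes into
\[
L=\{j:d_j>0\},\qquad E=\{j:d_j=0\},\qquad H=\{j:d_j<0\}.
\]
Note that $0\in E$. When class $0$ is served at rate $\rho_0$, a class $j\in L$ uses an additional capacity $d_j$ if it is backlogged. If no class in $L$ is backlogged, the capacity to spare is
\[
\sigma=1-\sum_j\min(\rho_j,\phi_j\theta)\ge1-\rho>0 .
\]

\begin{definition}
A set $S\subset L$ is harmless if $d(S)<\sigma$, critical if $d(S)=\sigma$, and overloading if $d(S)>\sigma$. The family $\cC$ consists of the critical sets. The family $\cO$ consists of the overloading sets and the set $\{0\}$.
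\end{definition}

For $S\subset L$, we always take $i=0$ and $M=L\setminus S$ in Lemma~\ref{l.path}, unless stated otherwise. Then
\begin{equation}\label{e.drift}
\Delta=\theta\phi(M^c)+\rho(M)-1=d(S)-\sigma=g_S(\theta)-1.
\end{equation}

\subsection{The tail index}
For a set $S$ of classes, we define
\[
G_S(x)=\prod_{j\in S}x\bar\nu_j(x),\qquad \kappa_S=\sum_{j\in S}(\alpha_j-1).
\]
For $S\in\cC$, the process $X$ of Lemma~\ref{l.path} is a centered L\'evy process. Its L\'evy measure $\Pi_S$ has tail
\[
\bar\Pi_S(x)=\bar\nu_0(x)+\sum_{k\in M}\bar\nu_k(x/\gamma).
\]
We set $\alpha_S=\min_{k\in M\cup\{0\}}\alpha_k$ and $\beta_S=\min(2,\alpha_S)$.

\begin{theorem}\label{t.index}
\textup{\textbf{Tail index.}} For all weights and all loads with $\rho<1$,
\[
\lim_{x\to\infty}\frac{-\log\pr(W>x)}{\log x}=\kappa^*:=\min\Big\{\min_{S\in\cO}\kappa_S,\ \min_{S\in\cC}\beta_S\kappa_S\Big\}\in(0,\infty].
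\]
In particular, $\e W^r$ is finite for $0<r<\kappa^*$ and infinite for $r>\kappa^*$.
\end{theorem}

\subsection{Exact asymptotics}
Assume now that $\kappa^*<\infty$, and call a set {\it dominant} if it attains the minimum in Theorem~\ref{t.index}. Let $\cC^*$ be the family of dominant critical sets. Let $\cO^*$ consist of the dominant sets in $\cO$ that contain no critical set $J$ with $\kappa_J=1$. The sets left out in this way turn out to be negligible.

The constants are volumes in the fluid model. For $\kappa_S<\infty$, let
\[
\mu_S(d\omega)=\prod_{j\in S}du_j\,\alpha_jy_j^{-\alpha_j-1}dy_j,\qquad
\Theta(\omega)=\ind\{w_j(0)>0\text{ for all }j\in S\}\,\min_{j\in S}u_j,
\]
and
\[
f_S=\mu_S\big(w_0(0)>1\big)\quad(S\in\cO^*),\qquad c_S=\mu_S(\Theta>1)\quad(S\in\cC^*).
\]
For $S\in\cC$, the time that $X$ needs to reach level $x$ is of order
\[
b_S(x)=1/\bar\Pi_S(x)\quad\text{if }\beta_S<2,\qquad b_S(x)=x^2\Big/\int_{(0,x]}y^2\,\Pi_S(dy)\quad\text{if }\beta_S=2 .
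\]
This function is regularly varying with index $\beta_S$. We recall the classical functional limit theorem (see \cite{W}).

\begin{property}\label{p.fclt}
As $x\to\infty$, $X(b_S(x)\,\cdot)/x$ converges weakly in the $J_1$ topology to a process $Z$. If $\beta_S=2$, then $Z$ is a standard Brownian motion. Otherwise, $Z$ is the centered stable process without negative jumps whose L\'evy measure has tail $y^{-\beta_S}$. The analogous statement holds for each $\xi_k$.
\end{property}

Write $\bar Z(t)=\sup_{s\le t}Z(s)$, and similarly $\bar X(t)$. We set $m_S=\e\bar Z(1)^{\beta_S\kappa_S}$ if $\beta_S=2$ or $\kappa_S<1$, in which case this moment is finite, and $m_S=0$ otherwise. For $\beta_S=2$, we have $m_S=2^{\kappa_S}\Gamma(\kappa_S+\frac12)/\sqrt\pi$.

\begin{definition}
With $\Lambda_S(x)=\ind\{\kappa_S=1\}\,\bar\Pi_S(x)\int_x^{b_S(x)}G_S(t)\,dt$, we define
\[
\Psi(x)=\sum_{S\in\cO^*}f_S\,G_S(x)+\sum_{S\in\cC^*}c_S\Big(m_S\,G_S\big(b_S(x)\big)+\Lambda_S(x)\Big).
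\]
\end{definition}

\begin{lemma}\label{l.const}
The constants $f_S$ and $c_S$ are positive and finite, and $\Psi$ is regularly varying with index $-\kappa^*$. Moreover, $G_S=o(\Psi)$ for $S\in\cO\setminus\cO^*$.
\end{lemma}

The next theorem is the main result of the paper.

\begin{theorem}\label{t.exact}
\textup{\textbf{Exact asymptotics.}} Let $\kappa^*<\infty$. If $E=\{0\}$ or $\cC^*=\emptyset$, then
\[
\pr(W>x)\sim\Psi(x),\qquad x\to\infty .
\]
\end{theorem}

\begin{remark}
The term of $\{0\}$ is the reduced-load term, and the terms of overloading sets with one element describe induced burstiness. These terms are known \cite{BBJ,L}, also for more general arrival processes and size distributions than ours. The other terms are new to our knowledge. The term $\Lambda_S$ describes a job of size of order $x$ that arrives during a critical period. The backlog that it creates has no drift, and may survive for any time between $x$ and $b_S(x)$.
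\end{remark}

\subsection{Tied classes}
Theorem~\ref{t.exact} leaves out only parameters that satisfy two equations at once: $d(S)=\sigma$ for a dominant set $S$, and $\theta_j=\theta_0$ for some $j\ne0$. Several queues are then critical simultaneously. We do not identify the leading constant in this case, but the order of the tail is unchanged.

\begin{theorem}\label{t.order}
\textup{\textbf{Exact order.}} Whenever $\kappa^*<\infty$,
\[
0<\liminf_{x\to\infty}\frac{\pr(W>x)}{\Psi(x)}\le\limsup_{x\to\infty}\frac{\pr(W>x)}{\Psi(x)}\le1 .
\]
\end{theorem}

\section{Examples}\label{S.ex}
If $S=\{j\}$ is critical, then the job of class $j$ drains at rate $\sigma$ in the fluid model. Hence, $c_{\{j\}}=\sigma^{-\alpha_j}/(\alpha_j-1)$. This makes the following examples explicit.

\subsection{Two classes at the boundary}
Let $N=1$, $\rho_0=\phi_0$ and $\alpha_1<\infty$. Then $d_1=\sigma=1-\rho$, so that $\{1\}$ is critical and
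\[
\kappa^*=\min\big\{\alpha_0-1,\ \min(2,\alpha_0)(\alpha_1-1)\big\}.
\]
With $b=b_{\{1\}}(x)$, Theorem~\ref{t.exact} gives
\[
\pr(W>x)\sim\frac{x\bar\nu_0(x)}{(\alpha_0-1)(1-\rho)}+\frac{m_{\{1\}}\,b\,\bar\nu_1(b)}{(\alpha_1-1)(1-\rho)^{\alpha_1}},
\]
where a term is kept only if its set is dominant. If class $0$ is light, then $b\sim x^2/(\lambda_0\e B_0^2)$. The index is then infinite for $\rho_0<\phi_0$, equal to $2(\alpha_1-1)$ for $\rho_0=\phi_0$, and equal to $\alpha_1-1$ for $\rho_0>\phi_0$.

\subsection{A light class with two heavy competitors}
Let the weights be $(0.2,0.4,0.4)$ and let class $0$ be light. For $j=1,2$, take $\rho_j=0.1$ and $\bar\nu_j(x)\sim ax^{-\alpha}$. For $\rho_0>0.05$, we have $d_1=d_2=2\rho_0-0.1$ and $\sigma=0.8-\rho_0$. Table~\ref{tab} shows the five regimes.

\begin{table}[h]
\centering
\begin{tabular}{|c|ccccc|}\hline
$\rho_0$&$(0,0.2)$&$0.2$&$(0.2,0.3)$&$0.3$&$(0.3,0.8)$\\ \hline
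$\kappa^*$&$\infty$&$4(\alpha-1)$&$2(\alpha-1)$&$\min(2,\alpha)(\alpha-1)$&$\alpha-1$\\ \hline
\end{tabular}
\caption{Tail index of the light class. Only the last regime is due to overload by one big job.}\label{tab}
\end{table}

Take $\rho_0=0.3$ and $\alpha=2$. Each of the critical sets $\{1\}$ and $\{2\}$ has $\gamma=1/3$, $c_S=4$, $m_S=1$ and $b_S(x)\sim9x^2/(2a\log x)$. Therefore,
\[
\pr(W>x)\sim 2\cdot4\cdot\Big(\frac29+\frac19\Big)\frac{a^2\log x}{x^2}=\frac{8a^2}{3}\,\frac{\log x}{x^2}.
\]
A logarithm appears although the heavy tails are pure powers.

\section*{Appendix}
The letter $C$ denotes a constant that may change from line to line, and ``whp'' means with probability tending to one. We use Karamata's theorem \cite{BGT} freely. We also use two facts about a Poisson process $\eta$ with intensity measure $n$ \cite{LP}. The Mecke formula states that $\e\sum_{a\in\eta}F(a,\eta)=\int\e F(a,\eta+\delta_a)\,n(da)$ for $F\ge0$. The Harris--FKG inequality states that increasing events are positively correlated.

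\begin{proof}[Proof of Lemma~\ref{l.fluid}]
(a) Consider two trajectories, where the primed one receives the same input and possibly additional jobs. Start both at a time when they are empty. Arrivals do not increase $\sum_i(W_i-W_i')^+$. Between arrivals, its derivative is a.e.\ equal to $\sum_{i\in J}(\dot D_i'-\dot D_i)$, where $J=\{i:W_i>W_i'\}$. Suppose that $J\neq\emptyset$, let $z=\max_j\dot D_j/\phi_j$, and define $z'$ likewise. If $z\ge z'$, then $\dot D_i=\phi_iz\ge\dot D_i'$ on $J$. If $z<z'$, then $\dot D_i\le\dot D_i'$ a.e.\ for $i\notin J$, because either $W_i'>0$ or $W_i=W_i'$. Since $\sum_i\dot D_i=1\ge\sum_i\dot D_i'$, the derivative is nonpositive in both cases. Thus, $W_i\le W_i'$ for all $i$, which proves both claims.

(b) Let $a_T(t)=\sum_iA_i(Tt)/T$ and $\rho<\rho'<1$. Take $r>\max_lu_l$ large. By the strong law, $a_T(t)\le\rho't$ for all $t\ge r$ once $T$ is large. Hence, $a_T(t)-t$ attains its maximum over $[r,\infty)$ at some $r_T\le r/(1-\rho')$, and the system is empty at time $-Tr_T$. The scaled service processes are $1$-Lipschitz, so they and $r_T$ converge along subsequences. If a limiting workload is positive on a compact interval that avoids the points $-u_l$, then so are the scaled workloads for large $T$. Every limit therefore satisfies Definition~\ref{d.gps}, and equals the fluid trajectory by (a).
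\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.path}]
(a) Let $t=t_i$ and $k\in M$, and let $-u\le-t$ be the last zero of $W_k$ up to time $-t$. Since $W_i(-t)=0$,
\[
D_k(-u,-t)\ge\frac{\phi_k}{\phi_i}D_i(-u,-t)\ge\frac{\phi_k}{\phi_i}\big(A_i(u)-A_i(t)\big).
\]
Thus, $W_k(-t)\le Q_k(t)$. Class $i$ is backlogged on $(-t,0)$, so
\[
t=\sum_jD_j(-t,0)\le\frac{D_i(-t,0)}{\gamma}+\sum_{k\in M}\big(Q_k(t)+A_k(t)\big).
\]
Now use $W_i(0)=A_i(t)-D_i(-t,0)$.

(b) Here, $t\ge D_i(-t,0)/\gamma+\sum_{k\in M}(A_k(t)-W_k(0))$ and $W_i(0)\ge A_i(t)-D_i(-t,0)$.

(c) The expression that defines $Q_k(t_i)$ is at most $-\phi_k(\theta_i-\theta_k)(u-t_i)+C\epsilon(u+t_i)$. For small $\epsilon$, this is at most $2C\epsilon t_i$, and we apply (a).
\end{proof}

We next separate the big jobs from the typical traffic, by a truncation argument as in \cite{RS,ZBM}. Let $\xi_j^z(t)$ be $\xi_j(t)$ without the jobs larger than $z$, and let
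\[
h_j(z)=\int\min(y/z,y^2/z^2)\,\nu_j(dy)\ge\bar\nu_j(z).
\]
This function is regularly varying with index $-\min(2,\alpha_j)$. For $m\ge1$,
\begin{equation}\label{e.bennett}
\pr\Big(\sup_{t\le T}|\xi_j^z(t)|>(m+1)z\Big)\le2\big(eTh_j(z)\big)^m .
\end{equation}
Indeed, we may assume that $Th_j(z)\le1$, and then $|\e\xi_j^z(t)|\le z$ for $t\le T$. The centered process has jumps at most $z$ and variance $v\le z^2Th_j(z)$ at time $T$. By Bennett's maximal inequality, its modulus exceeds $mz$ on $[0,T]$ with probability at most $2(ev/(mz^2))^m$.

For $\delta>0$, define
\[
\tau_j=\sup\{(y/\delta-u)^+:\text{class $j$ has a job of age $u$ and size $y$}\},\qquad \tau_S=\min_{j\in S}\tau_j .
\]
We use the same notation in the fluid model, with $\tau_j=0$ if class $j$ has no job. The variables $\tau_j$ are independent and finite, and $\pr(\tau_j>T)\le\int_T^\infty\bar\nu_j(\delta u)\,du$. Thus, for large $T$,
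\begin{equation}\label{e.tau}
\pr(\tau_S>T)\le CG_S(T)\quad\text{if }\kappa_S<\infty,
\end{equation}
and this probability decays faster than every power if $\kappa_S=\infty$.

\begin{lemma}\label{l.typical}
Given $\epsilon,q>0$, for all sufficiently small $\delta$,
\[
\pr\big(|\xi_j(u)|>\epsilon u\text{ for some $j$ and some }u\ge\max(T,\tau_j)\big)=O(T^{-q}).
\]
\end{lemma}

\begin{proof}
If $u\in[R,2R]$ and $u\ge\tau_j$, then all class-$j$ jobs of age at most $u$ have size at most $z=4\delta R$. Hence, $\xi_j(u)=\xi_j^z(u)$. Choose $m\ge1$ with $m(\min(2,\alpha_j)-1)>q$ for all $j$, and let $\delta\le\epsilon/(4m+4)$. Apply \eqref{e.bennett} and sum over $R=2^nT$, $n\ge0$.
\end{proof}

We now fix three constants. First, take $p>2+\sum_{j:\alpha_j<\infty}\alpha_j$. Second, take $\epsilon\le\min(\epsilon_0,1-\rho)$ so small that $(1+\phi_k/\phi_0)\epsilon\le d_k/2$ for $k\in L$, and that $\gamma\Delta+C_0\epsilon<0$ for each of the finitely many pairs $(i,M)$ with $\Delta<0$. Third, take $\delta\le\epsilon/2$ so small that $\delta\le d_j/3$ for $j\in L$ and that Lemma~\ref{l.typical} holds with $q=2p$. If $\kappa^*$ is finite, then $\kappa^*<2p$.

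Under the scaling $\omega\mapsto r\omega$, the measure $\mu_S$ is homogeneous of degree $-\kappa_S$, while $w_0(0)$, $\Theta$ and the $\tau_j$ are homogeneous of degree one. Since $\mu_S$ is $\sigma$-finite, the level sets of these functions at positive levels are $\mu_S$-null. Also, $\mu_S(\tau_S>r)=Cr^{-\kappa_S}<\infty$.

\begin{proof}[Proof of Lemma~\ref{l.const}]
Let $S$ be critical. If the backlogged set $J$ of the fluid model lies in $S\cup H$, then $g_J(\theta)\le g_S(\theta)=1$, so the level is at least $\theta$. It equals $\theta$ if also $J\supset S$. By induction over the linear pieces, we obtain the following facts.
\begin{itemize}
\item[(F1)] The classes in $M\cup E$ are never backlogged. A class $j\in S$ is empty before its job arrives, then drains at rate at least $d_j$, and stays empty once it has emptied.
\item[(F2)] If $\Theta>0$, then all classes in $S\cup H$ are backlogged on $(-\Theta,0]$. Moreover, $y_j\ge d_ju_j$ for $j\in S$, so that $\tau_S\ge2\Theta$.
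\end{itemize}
By (F2), $c_S<\infty$. If $y_j>u_j>1$ for all $j\in S$, then $\Theta>1$, so $c_S>0$.

For $S=\{0\}$, we have $g_S(\theta)=1-\sigma<1$. The job therefore drains at a constant rate $r>0$, and $f_S=1/((\alpha_0-1)r)$. If $S$ is overloading, then $g_S(\theta)>1$. While all of $S$ is backlogged, the level is at most the root of $g_S=1$, which is below $\theta$. Hence, $w_0(0)>1$ whenever $y_j>u_j$ for all $j\in S$ and $\min_ju_j$ is large. This gives $f_S>0$.

Let $J$ be critical and $k\in(L\setminus J)\cup\{0\}$. The set $J\cup\{k\}$ contains a member of $\cO$, and $\kappa_{J\cup\{k\}}=\kappa_J+\alpha_k-1$. Moreover,
\begin{equation}\label{e.compare}
\kappa_J+\alpha_k-1-\beta_J\kappa_J=(\alpha_k-\beta_J)+(\beta_J-1)(1-\kappa_J).
\end{equation}
Consequently, a dominant critical set with $\kappa_J>1$ has $\alpha_J>2$. Now let $S$ be a dominant overloading set. It has no overloading proper subset, so each of its critical subsets has the form $J=S\setminus\{k\}$. By \eqref{e.compare}, $\kappa_J\ge1$. If $\kappa_J=1$, then $J$ is dominant and $\alpha_k=\beta_J$.

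We show that $f_S<\infty$ for an overloading $S\in\cO^*$. Suppose that $w_0(0)>1$ and $\tau_S\le1$. Then $t_0>1$. In the fluid model, $0\le\xi_j(u)\le2\delta u$ for $u\ge\tau_j$. By Lemma~\ref{l.path}(c) and \eqref{e.drift}, the set $J=\{j\in S:\tau_j>t_0\}$ is not harmless. Since $J\ne S$, it is critical, $S=J\cup\{k\}$ and $\tau_k\le1$. Lemma~\ref{l.path}(a) with $M=L\setminus J$ gives $1<y_k-d_k(u_k-t_0)^+$. Together with $y_k\le d_k(u_k+1)/3$, this implies $y_k>1$ and $u_k\le2t_0<2\tau_J$. Therefore,
\[
f_S\le\mu_S(\tau_S>1)+\sum_{J\in\cC,\,J\subset S}\int_{\{\tau_J>1\}}2\tau_J\,d\mu_J<\infty,
\]
because $\kappa_J>1$ for every $J$ in the sum.

Finally, if $J$ is critical and $\kappa_J=1$, then $tG_J(t)$ is slowly varying. Since $b=b_J(x)$ satisfies $b/x\to\infty$,
\begin{equation}\label{e.slow}
xG_J(x)+bG_J(b)=o\Big(\int_x^bG_J(t)\,dt\Big).
\end{equation}
Multiplying the endpoints by constants thus changes the integral by a factor $1+o(1)$, and the integral is slowly varying in $x$. Hence, $\Lambda_J$ has index $-\beta_J$ if $\alpha_J\le2$, and is $o(G_J(b))$ if $\alpha_J>2$. A dominant set $S=J\cup\{k\}$ that is excluded from $\cO^*$ satisfies $G_S(x)\le CxG_J(x)\bar\Pi_J(x)=o(\Lambda_J(x))$ with $J\in\cC^*$. The remaining claims follow.
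\end{proof}

Let $\pr_\omega$ denote probability after the jobs $T\omega$ have been added to the Poisson input.

\begin{lemma}\label{l.palm}
Let $\kappa_S<\infty$ and $s>0$, and let $F_T\subset\{\tau_S>sT\}$ be events, where $T\to\infty$. Suppose that, for $\mu_S$-a.e.\ $\omega$ with $\tau_S(\omega)>s$ and all $\omega_T\to\omega$, the limit points of $\pr_{\omega_T}(F_T)$ lie in $[q_1(\omega),q_2(\omega)]$. Then the limit points of $\pr(F_T)/G_S(T)$ lie between $\int_{\{\tau_S>s\}}q_1\,d\mu_S$ and $\int_{\{\tau_S>s\}}q_2\,d\mu_S$. This holds for every value of $\delta$.
\end{lemma}

\begin{proof}
Let $N_j$ count the class-$j$ jobs with $y>\delta(u+sT)$. These variables are independent and Poisson, with means of order $T\bar\nu_j(T)\to0$. Hence, $\pr(F_T)=\e[\ind_{F_T}\prod_{j\in S}N_j]+o(G_S(T))$. By the Mecke formula, the expectation equals
\[
\int_{\{\tau_S>s\}}\pr_\omega(F_T)\prod_{j\in S}T\,du_j\,\nu_j(T\,dy_j).
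\]
After division by $G_S(T)$, the integrating measures converge weakly to the finite measure $\ind\{\tau_S>s\}\mu_S$. Skorokhod's representation and Fatou's lemma complete the proof.
\end{proof}

We call $\omega$ {\it generic} if no class in $S$ empties exactly at time $0$ in the fluid model. A common shift of the $u_j$ shifts the trajectory in time, so $\mu_S$-a.e.\ $\omega$ is generic by Fubini's theorem. The next lemma describes class $0$ during a critical period.

\begin{lemma}\label{l.approx}
Let $S$ be critical, $\omega$ generic and $\omega_T\to\omega$. Let $x\to\infty$ with $T/x\to\infty$ and $T=O(b_S(x))$. Add the jobs $T\omega_T$ to the input, and possibly one extra job in a class of $M\cup\{0\}$, with size $O(x)$ and age $T(u+o(1))$, $u>0$. The process $X$ includes this job. Then $W_k(0)$ is tight for $k\in M$, and for each $\eta>0$, whp,
\begin{equation}\label{e.upper}
t_0\le(\Theta+\eta)T,\qquad W\le\bar X\big((\Theta+2\eta)T\big)+\eta x .
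\end{equation}
If $E=\{0\}$, then also $W\ge\bar X((\Theta-\eta)^+T)-\eta x$ whp.
\end{lemma}

\begin{proof}
Fix $k\in M$, and apply Lemma~\ref{l.path} to the class $k$ and the set $\{l\in M:\theta_l<\theta_k\}$. Since $\theta_k<\theta$, the corresponding value of $\Delta$ is
\[
\theta_k\phi(M^c)+\sum_{l\in M}\min(\rho_l,\phi_l\theta_k)-1<\theta\phi(M^c)+\rho(M)-1=0 .
\]
The extra job has size $o(T)$. By the strong law, there is thus a finite random $r>0$ such that, for large $T$, $|\xi_l(v)|\le\epsilon v$ for all $v\ge r$ and $l\in M$. Lemma~\ref{l.path}(c) forces $t_k<r$, whence $W_k(0)\le A_k(r)\le r$. This proves tightness. If $\Theta>\eta$, then $S\cup H$ is whp backlogged on $[-(\Theta-\eta)T,0]$, by (F2) and Lemma~\ref{l.fluid}(b). The lower bound now follows from Lemma~\ref{l.path}(b).

Suppose that $t_0>tT$ along a subsequence, where $t>0$. By Lemma~\ref{l.fluid}(b) and (F1), the fluid service rates on $(-t,0)$ satisfy
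\[
\sum_j\dot D_j=1,\qquad\dot D_j\le\frac{\phi_j}{\phi_0}\dot D_0=\phi_j\theta\ \text{ for all }j,\qquad\dot D_k=\rho_k\ \text{ for }k\in M .
\]
By \eqref{e.drift}, $\dot D_j=\phi_j\theta>\rho_j$ for every $j\in S$. Hence, $u_j\ge t$, and $w_j$ is strictly decreasing, and so positive, on $(-t,0)$. Since $\omega$ is generic, $\Theta\ge t$. This proves the first part of \eqref{e.upper}.

For the second part, put $R=(\Theta+\eta)T$, $\ell=\sqrt{xT}$ and $\zeta_k=\xi_k-(\phi_k/\phi_0)\xi_0$. Then
\begin{equation}\label{e.Q}
Q_k(t)=\sup_{v\ge t}\{\zeta_k(v)-\zeta_k(t)-d_k(v-t)\}.
\end{equation}
For $k\in M\cup\{0\}$, we have $h_k(x)\le C/b_S(x)=O(1/T)$. Applying \eqref{e.bennett} with $z$ a large multiple of $x$, we see that $\sup_{v\le2R}|\xi_k(v)|/x$ is tight. Also, $\sup_{v\ge2R}|\xi_k(v)|/v\to0$. Since $\ell/x\to\infty$, the supremum in \eqref{e.Q} can whp be restricted to $v\le t+\ell$, for all $t\le R$.

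Let $Y$ be the largest value of $\xi_k(v)-\xi_k(v')$ over $k\in M\cup\{0\}$, $v\le2R$ and $v\le v'\le v+\ell$. Removing jobs only increases $Y$. Cover the range by $O(T/\ell)$ overlapping intervals of length $2\ell$, and apply \eqref{e.bennett} on each, with $m=2$ and $z$ a small multiple of $x$. The total probability is $O((T/\ell)(\ell/T)^2)\to0$, so $Y/x\to0$ in probability. For $t\le R$, we now have $Q_k(t)\le\xi_k(t+\ell)-\xi_k(t)+CY$ and $\xi_0(t)\le\xi_0(t+\ell)+Y$ whp. Lemma~\ref{l.path}(a) gives $W\le X(t_0+\ell)+CY$, which proves \eqref{e.upper}.
\end{proof}

For $S\in\cC$, we define the events
\[
\cE_S=\{W>x,\ x<t_0<\tau_S,\ \tau_k\le x\text{ for }k\in M\cup\{0\}\},
\]
which are disjoint for different $S$. We write $\pi_S(a,a')=\pr(\cE_S,\ a<\tau_S\le a')$.

\begin{lemma}\label{l.critical}
Let $\kappa^*<\infty$ and $S\in\cC$. Let $\Psi_S$ be the term of $S$ in $\Psi$, with $\Psi_S=0$ if $S\notin\cC^*$. Then
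\[
\pi_S(Kx,\infty)\le\Psi_S(x)+o(\Psi(x))
\]
as first $x\to\infty$ and then $K\to\infty$. Equality holds if $E=\{0\}$.
\end{lemma}

\begin{proof}
We drop the subscript $S$ from $G,\bar\Pi,\Lambda,\pi,\kappa,\beta$ and write $b=b_S(x)$. We may assume that $\kappa<\infty$. Note that $b\bar\Pi(x)=O(1)$ and $b=O(x^2)$.

\smallskip\noindent{\it A uniform bound.} Let $x\le T\le b$. By Lemma~\ref{l.path}(a), the event $\cE_S\cap\{\tau_S\le2T\}$ implies
\[
\hat X:=\sup_{t\le2T}\Big(X(t)+\gamma\sum_{k\in M}Q_k(t)\Big)>x,
\]
and $\hat X$ is independent of $\tau_S$. Suppose that $|\xi_k(v)|\le\epsilon v$ for all $v\ge4T$ and $k\in M\cup\{0\}$. By Lemma~\ref{l.typical} and \eqref{e.tau}, this fails with probability at most $CT\bar\Pi(T)+CT^{-2p}$. For $t\le2T$ and $v\ge4T$, we then have $\zeta_k(v)\le d_k(v-t)$. Hence, \eqref{e.Q} gives
\[
\hat X\le C\max_{k\in M\cup\{0\}}\ \sup_{v\le4T}|\xi_k(v)|.
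\]
Fix a small $\eta_0\in(0,1)$. Let $\cN$ count the jobs of age at most $4T$ and size above $\eta_0x$ in the regularly varying classes of $M\cup\{0\}$. Then $\e\cN\le CT\bar\Pi(x)$. Since $T/b\ge1/(Cx)$, both $T^{-2p}$ and the probability of such a job in a light class are $O((T/b)^p)$. Applying \eqref{e.bennett} with $m=p$ and $z=\eta_0x$, we obtain
\begin{equation}\label{e.nojob}
\pr(\cE_S,\ T<\tau_S\le2T,\ \cN=0)\le CG(T)\big(T\bar\Pi(T)+(T/b)^p\big).
\end{equation}
Thus, $\pi(T,2T)\le CG(T)(T\bar\Pi(x)+(T/b)^p)$. We sum over dyadic $T$ and use Karamata's theorem. For $K\ge1$, $0<s\le1$ and large $x$,
\begin{equation}\label{e.middle}
\pi(Kx,sb)\le Cs^{p-\kappa}G(b)+C\begin{cases}s^{1-\kappa}G(b),&\kappa<1,\\ \Lambda(x),&\kappa=1,\\ K^{1-\kappa}xG(x)\bar\Pi(x),&\kappa>1,\end{cases}
\end{equation}
where $C$ does not depend on $K$ or $s$. By Lemma~\ref{l.const},
\[
xG(x)\bar\Pi(x)\le\sum_{k\in M\cup\{0\}}G_{S\cup\{k\}}(x)=O(\Psi(x)).
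\]
If $S$ is not dominant, then $G(b)$ and $\Lambda$ are $o(\Psi)$. In that case, \eqref{e.tau} and \eqref{e.middle} with $s=1$ prove the lemma.

From now on, $S$ is dominant. We give the argument for $E=\{0\}$. For general $E$, the same argument uses only \eqref{e.upper} and gives upper bounds.

\smallskip\noindent{\it The scale $b$.} In the setting of Lemma~\ref{l.approx}, suppose that $\tau_S(\omega)>0$. Then $\tau_S/T\to\tau_S(\omega)$, and whp $A_0(x)\le x$ and $\tau_k\le x$ for $k\in M\cup\{0\}$. By (F2) and \eqref{e.upper}, also $t_0<\tau_S$ whp. Thus, $\cE_S$ and $\{W>x\}$ coincide whp. Take $T=b$ and no extra job. Property~\ref{p.fclt} and Lemmas~\ref{l.palm} and \ref{l.approx} yield
\begin{equation}\label{e.end}
\frac{\pi(sb,\infty)}{G(b)}\to\int_{\{\tau_S>s\}}\pr\big(\Theta^{1/\beta}\bar Z(1)>1\big)\,d\mu_S<\infty .
\end{equation}
Since $\mu_S(\Theta>r)=c_Sr^{-\kappa}$, the integral increases to $c_S\e\bar Z(1)^{\beta\kappa}$ as $s\downarrow0$. Recall that $\kappa>1$ implies $\alpha_S>2$, and that $\Lambda=o(G(b))$ if $\alpha_S>2$. Therefore, \eqref{e.middle} and \eqref{e.end} prove the lemma unless $\kappa=1$ and $\alpha_S\le2$.

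\smallskip\noindent{\it The intermediate scales.} Let $\kappa=1$ and $\alpha_S\le2$. Take any sequence with $T/x\to\infty$ and $T/b\to0$, and put $F=\cE_S\cap\{T<\tau_S\le2T\}$. Here, $\bar\Pi(T)=o(\bar\Pi(x))$ and $\e[\cN(\cN-1)]=o(T\bar\Pi(x))$. Since $\cN$ is independent of $\tau_S$, \eqref{e.nojob} gives
\[
\pi(T,2T)=\e[\cN\ind_F]+G(T)\big(o(T\bar\Pi(x))+O((T/b)^p)\big).
\]
We evaluate the expectation by the Mecke formula. Put $\gamma_0=1$ and $\gamma_k=\gamma$ for $k\in M$. Add the jobs $T\omega_T$, and an extra class-$k$ job of age $T(u+o(1))$ and size $x(y+o(1))$. Since $T=o(b)$, the process $X(T\,\cdot)/x$ consists of one jump of size $\gamma_ky+o(1)$ at time $u+o(1)$ and a remainder that tends to zero locally uniformly in probability. By Lemma~\ref{l.approx}, for a.e.\ $(\omega,u,y)$, the probability of $F$ tends to
\begin{equation}\label{e.indicator}
\ind\{1<\tau_S(\omega)\le2,\ u<\Theta,\ \gamma_ky>1\}.
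\end{equation}
This indicator vanishes outside the range $u\le4$, $y>\eta_0$ counted by $\cN$. On that range, the intensity of $(u,y)$ divided by $T\bar\nu_k(x)$ converges weakly to $du\,\alpha_ky^{-\alpha_k-1}dy$. We apply Lemma~\ref{l.palm}, integrate over $(u,y)$ in the same way, and use $\sum_{k:\alpha_k<\infty}\gamma_k^{\alpha_k}\bar\nu_k(x)\sim\bar\Pi(x)$, where $k$ ranges over $M\cup\{0\}$. This gives
\[
\frac{\e[\cN\ind_F]}{G(T)T\bar\Pi(x)}\to\int_{\{1<\tau_S\le2\}}\Theta\,d\mu_S=\int_0^\infty\mu_S\Big(\Theta>1,\ \frac1r<\tau_S\le\frac2r\Big)\frac{dr}r=c_S\log2 .
\]
The sequence was arbitrary, so the convergence is uniform for $Kx/2\le T\le sb$ as $x,K\to\infty$ and $s\to0$. By Fubini's theorem,
\begin{equation}\label{e.fubini}
\int_{Kx}^{sb/2}\pi(T,2T)\frac{dT}T\le\pi(Kx,sb)\log2\le\int_{Kx/2}^{sb}\pi(T,2T)\frac{dT}T .
\end{equation}
With \eqref{e.slow}, we conclude that $\pi(Kx,sb)=(c_S+o(1))\Lambda(x)+O(s^{p-1}G(b))$, where first $x\to\infty$ and then $K\to\infty$ and $s\to0$. It remains to add \eqref{e.end}. If $\beta=2$, it contributes $c_Sm_SG(b)$. If $\beta<2$, then $b\bar\Pi(x)=1$, and by \eqref{e.slow} it contributes $o(\Lambda(x))$ for each fixed $s$.
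\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.exact}]
Let $\cB=\bigcup_{S\in\cO}\{\tau_S>x\}$. We first show that, up to an event of probability $O(x^{-2p})$,
\begin{equation}\label{e.local}
\{W>x\}\subset\cB\cup\bigcup_{S\in\cC}\cE_S .
\end{equation}
Discard the event in Lemma~\ref{l.typical} with $T=x$, and suppose that $W>x$ and that $\cB$ fails. Then $\tau_0\le x$, so $A_0(x)\le x$ and $t_0>x$. By Lemma~\ref{l.path}(c), the set $S=\{j\in L:\tau_j>t_0\}$ is not harmless. It is contained in $\{j\in L:\tau_j>x\}$, which is not overloading. Hence, the two sets coincide and are critical, and $\cE_S$ occurs.

Fix $K\ge1$. Choose $\delta'\le\delta$ such that Lemma~\ref{l.typical} holds with $q=2p$ and $\epsilon'=\min(\epsilon,1/(C_0K))$. Define $\tau_j'\ge\tau_j$ and $\cB'\supset\cB$ with $\delta'$ in place of $\delta$. On $\cE_S\setminus\cB'$, we have $\tau_k'\le x$ for all $k\in M\cup\{0\}$. Apart from an event of probability $O(x^{-2p})$, Lemma~\ref{l.path}(c) then gives $x<C_0\epsilon't_0$, so that $\tau_S>t_0>Kx$. Therefore,
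\[
\pr(W>x)\le\sum_{S\in\cO}\pr(W>x,\ \tau_S'>x)+\sum_{S\in\cC}\pi_S(Kx,\infty)+O(x^{-2p}).
\]
By \eqref{e.tau} and Lemma~\ref{l.const}, the sets in $\cO\setminus\cO^*$ contribute $o(\Psi)$. For $S\in\cO^*$, Lemmas~\ref{l.fluid}(b) and \ref{l.palm} with $T=x$ give
\[
\frac{\pr(W>x,\ \tau_S'>x)}{G_S(x)}\to\mu_S\big(w_0(0)>1,\ \tau_S'>1\big)\le f_S .
\]
Lemma~\ref{l.critical} now shows that $\limsup\pr(W>x)/\Psi(x)\le1$. This part needs no assumption on $E$.

For the lower bound, take any $\delta'\le\delta$ and $K\ge1$. For $S\in\cO^*$, let
\[
F_S=\{W>x,\ \tau_S'>x,\ \tau_j\le Kx\text{ for }j\in S,\ \tau_k'\le x\text{ for }k\notin S\}.
\]
These events are disjoint from each other and from the events $\cE_J\cap\{\tau_J>Kx\}$, $J\in\cC$. As above,
\begin{equation}\label{e.lowerfluid}
\frac{\pr(F_S)}{G_S(x)}\to\mu_S\Big(w_0(0)>1,\ \tau_S'>1,\ \max_{j\in S}\tau_j\le K\Big).
\end{equation}
The limit tends to $f_S$ as first $K\to\infty$ and then $\delta'\to0$. If $\cC^*=\emptyset$, this suffices. If $E=\{0\}$, we add the contributions from Lemma~\ref{l.critical}.
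\end{proof}

For tied classes, we need to keep all critical queues backlogged at the same time. Their fluctuations may have different orders, so we fill them one by one, starting with the most variable.

\begin{lemma}\label{l.ties}
In the setting of Lemma~\ref{l.approx}, let $\Theta>0$. There are increasing events $\cG$ of the Poisson input with $\liminf\pr(\cG)\ge c>0$, where $c$ does not depend on $\omega$, with the following property. On $\cG$, apart from an event of vanishing probability, all classes outside $M$ are backlogged on $[-\Theta T/2,0]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.fluid}(a), we may omit the extra job. Let $R=\Theta T$. For $k\in E\cup M$, choose $a_k\to\infty$ such that $\xi_k(R\,\cdot)/a_k$ converges as in Property~\ref{p.fclt}. List $E$ as $e_1,\dots,e_n$ in decreasing order of $a_k$, and put $q_r=a_{e_r}+a(M)$. Let $s_0<\dots<s_n$ be equally spaced from $-3R/4$ to $-R/2$. Write $\xi_k(s,t)=A_k(s,t)-\rho_k(t-s)$. Let $\cG$ be the event that, for all $k\in E\cup M$,
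\[
\xi_k(s,t)\ge-Ka_k\quad(s_0\le s\le t\le0),\qquad\xi_k(s_{r-1},s_r)\ge K'a_k\quad(1\le r\le n).
\]
Fix $K\ge1$ so large that the first group of conditions has probability at least $1/2$ for large $T$. For any $K'$, each condition in the second group has a positive limiting probability. The Harris--FKG inequality gives $\liminf\pr(\cG)\ge c>0$.

The classes in $S\cup H$ are whp backlogged on $[s_0,0]$. The tightness argument in Lemma~\ref{l.approx} uses only the stationary inputs of $M$, so it applies at any deterministic time. Thus, whp $W_k(s_r)\le a_k$ for all $k\in M$ and all $r$. We work on the intersection of these events with $\cG$.

Put $V(s,t)=D_j(s,t)/\phi_j-\theta(t-s)$, where $j\in S$. Every class satisfies $D_k(s,t)\le\phi_k\theta(t-s)+\phi_kV(s,t)$, with equality if it is backlogged on $(s,t)$. For $k\in E\cup M$, let $s'$ be the last zero of $W_k$ in $[s,t]$, or $s'=s$ if there is none. Since $D_k(s,s')\ge A_k(s,s')$ and $\phi_k\theta\ge\rho_k$,
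\begin{equation}\label{e.service}
D_k(s,t)\ge\rho_k(t-s)-Ka_k+\phi_kV(s',t).
\end{equation}

Suppose that $J=S\cup H\cup\{e_1,\dots,e_{r-1}\}$ is backlogged on $[s_{r-1},0]$. Note that $\theta\phi(J)+\rho(J^c)=1$. Let $V^*$ be the maximum of $V(s,t)$ over $s_{r-1}\le s\le t\le0$. At a maximizing pair, $V(s',t)\ge0$ for all $s'\in[s,t]$. Adding the service of all classes over this interval and using \eqref{e.service}, we find that $\phi(J)V^*\le Ka(J^c)$. Hence, $V^*\le CKq_r$.

Next, take $(s,t)=(s_{r-1},s_r)$. For $k\in E\setminus J$, use \eqref{e.service} with $V(s',t)\ge V(s,t)-V^*$. For $k\in M$, use
\[
D_k(s,t)\ge A_k(s,t)-W_k(t)\ge\rho_k(t-s)+(K'-1)a_k .
\]
Adding over all classes gives $V(s_{r-1},s_r)\le CKq_r-(K'-1)a(M)$ for $K'\ge1$. Finally, for $k=e_r$ and $t\in[s_r,0]$,
\[
W_k(t)\ge\xi_k(s_{r-1},t)-\phi_kV(s_{r-1},t)\ge(K'-K)a_k+\phi_k(K'-1)a(M)-CKq_r .
\]
This is positive if $K'$ is large enough. The lemma follows by induction on $r$.
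\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.order}]
The upper bound was shown in the proof of Theorem~\ref{t.exact}. It remains to bound $\pr(W>x)$ from below by a positive multiple of each term of $\Psi$. For $S\in\cO^*$, this follows from \eqref{e.lowerfluid}.

Let $S\in\cC^*$ and $b=b_S(x)$. By Lemmas~\ref{l.path}(b), \ref{l.approx} and \ref{l.ties}, we have $W\ge\bar X(\Theta T/2)-\eta x$ on $\cG$, apart from an event of vanishing probability. Take $T=b$ and $\Theta>1$. The event $\{X(b/2)>2x\}$ is increasing and has a positive limiting probability. By the Harris--FKG inequality and Lemma~\ref{l.palm}, $\pr(W>x)$ is at least a positive multiple of $G_S(b)$.

This also covers $\Lambda_S$, unless $\kappa_S=1$ and $\alpha_S\le2$. In that case, we repeat the computation for the intermediate scales in Lemma~\ref{l.critical}. In place of the limit \eqref{e.indicator}, we have the lower limit
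\[
c\,\ind\{1<\tau_S(\omega)\le2,\ u<\Theta/2,\ \gamma_ky>1\}.
\]
Since $\pi_S(T,2T)\ge\e[\cN\ind_F]-\pr(\tau_S>T)\e[\cN(\cN-1)]$, we find that $\pi_S(T,2T)$ is at least a positive multiple of $G_S(T)T\bar\Pi_S(x)$ on these scales. By \eqref{e.fubini} and \eqref{e.slow}, $\pr(W>x)$ is at least a positive multiple of $\Lambda_S(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.index}]
If $\kappa^*<\infty$, the claim follows from Theorem~\ref{t.order} and Lemma~\ref{l.const}. If $\kappa^*=\infty$, then $\pr(\tau_S>x)$ decays faster than every power for all $S\in\cO\cup\cC$. The proof of \eqref{e.local} does not use finiteness of $\kappa^*$, so $\pr(W>x)=O(x^{-2p})$. Since $p$ can be taken arbitrarily large, the proof is complete.
\end{proof}

\end{document}
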